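\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title[Almost spanning \MakeLowercase{d}-ary hypertrees: a short proof]{A short proof that Steiner triple systems contain almost spanning \MakeLowercase{d}-ary hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arman, R\"odl and Sales proved that, for $\mu>0$ and large $n$, a Steiner triple system with at least $(1+\mu)n$ vertices contains all perfect $d$-ary hypertrees with at most $n$ vertices. We give a short proof that treats all $d$ at once and does not use the R\"odl nibble. It consists of an augmenting path argument and the bounded differences inequality.
\end{abstract}

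\maketitle

\section{Introduction}
This note concerns the following conjecture of Elliott and R\"odl~\cite{ER}.

\begin{conjecture}\label{conj:ER}
If $\mu>0$ and $n$ is large in terms of $\mu$, then each Steiner triple system of order at least $(1+\mu)n$ contains each hypertree of order $n$.
\end{conjecture}

A greedy embedding succeeds as long as the hypertree takes up at most half of the vertices. Special classes of almost spanning hypertrees were handled in~\cite{ER}, \cite{ARS1} and~\cite{ARS}, and the whole conjecture was then proved by Im, Kim, Lee and Methuku~\cite{IKLM}. The class considered in~\cite{ARS} is the following.

\begin{definition}
The \emph{perfect $d$-ary hypertree} of height $h$ is grown from a single root in $h$ rounds. In each round, every vertex $v$ of the newest level receives $d$ edges, each formed by $v$ and two new vertices. We call $v$ the \emph{parent} of these edges.
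\end{definition}

We give a new proof of the main theorem of that paper.

\begin{theorem}[Arman, R\"odl and Sales~\cite{ARS}]\label{thm:main}
For each $\mu>0$ there exists $n_0$ with the following property. Let $n\geq n_0$ and $d\geq 1$ be integers, and let $T$ be a perfect $d$-ary hypertree with $|V(T)|\leq n$. Then every Steiner triple system $S$ with $|V(S)|\geq(1+\mu)n$ contains a copy of $T$.
\end{theorem}

Both earlier proofs rest on theorems about almost perfect matchings that are obtained by the nibble. The proof in~\cite{ARS} applies two such theorems to consecutive levels of $T$, and then has to estimate the subtrees that are cut off from the root. The proof in~\cite{IKLM} combines Pippenger's theorem with a splitting of the hypertree, an edge distribution estimate for all pairs of large sets, and a separate argument for large stars. The only result we quote is a standard concentration inequality.

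Several of our ingredients have earlier sources. A random partition with a reservoir is used in~\cite{ARS} and~\cite{IKLM}; see also the sampling trick of~\cite{MCPS}. The augmenting path argument goes back to Woolbright~\cite{W} and to Brouwer, de Vries and Wieringa~\cite{BVW}. The work closest in method is that of Montgomery, Pokrovskiy and Sudakov~\cite{MPS}, who embed rainbow trees by using switchings to match an arbitrary set into a random one. Expansion in a few unused colours is also central to the work of Keevash, Pokrovskiy, Sudakov and Yepremyan~\cite{KPSY}.

The simplification here comes from testing the random sets only against sets of \emph{constant} size. A single union bound covers all these tests. They already allow us to attach stars of arbitrary sizes to arbitrary centres, with only a constant number of stars left incomplete.

\section{Preliminaries}
We write $[k]=\{1,\ldots,k\}$. A \emph{hypertree} is a $3$-uniform hypergraph built from one vertex by repeatedly adding an edge with one old and two new vertices. In a \emph{Steiner triple system}, any two distinct vertices lie in a unique edge.

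Throughout, $S$ is a Steiner triple system on a set $V$ of $m$ vertices. Each vertex $v$ lies in $(m-1)/2$ edges, which are disjoint apart from $v$. For $u\neq v$ let $u\circ v$ be the third vertex of the edge through $u$ and $v$, and put $v\circ v=v$. We call $u\circ v$ the \emph{colour} of the pair $uv$. For $A,B\subseteq V$ and $v\in V$ let
$$N_A(v)=\{u\in V: u\circ v\in A\},\qquad N_A(B)=\bigcup_{v\in B}N_A(v).$$
Since $u\mapsto u\circ v$ is a permutation of $V$ and $u\circ v=v\circ u$, we have
\begin{equation}\label{eq:regular}
|N_A(v)|=|A|,\qquad\text{and}\qquad u\in N_A(v)\iff v\in N_A(u).
\end{equation}

We will need McDiarmid's bounded differences inequality~\cite{McD}.

\begin{theorem}\label{thm:McD}
Let $Z$ be a function of $m$ independent random variables, and suppose that changing any one of them changes $Z$ by at most $c$. Then for all $\lambda>0$,
$$\mathbb{P}(|Z-\mathbb{E}Z|\geq\lambda)\leq 2e^{-2\lambda^2/(c^2m)}.$$
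\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
\subsection{Proof Idea}
We split $V$ at random into a reservoir $R$ and small classes $X_1,Y_1,\ldots,X_t,Y_t$, and we cut the edges of $T$, in breadth-first order, into batches slightly smaller than a class. The initial batch goes greedily into $R$. When batch $j$ is reached, all of its parents are already embedded, so what we need is a matching between $X_j$ and $Y_j$ with prescribed colours. Lemma~\ref{lemma:matching} supplies all but $O(d)$ pairs of this matching, and the missing edges go into $R$.

\subsection{Auxiliary Lemmas}
In this subsection $p\in(0,1)$ is a real number, $s\leq m$ is a positive integer, and
$$\delta=\frac{1}{p\sqrt s}.$$
We call $X\subseteq V$ \emph{balanced} if for every $A\subseteq V$ with $|A|=s$,
\begin{equation}\label{eq:balanced}
\sum_{v\in V}\Bigl|\,|N_A(v)\cap X|-ps\,\Bigr|\leq m\sqrt s.
\end{equation}
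The first lemma shows that, between two balanced sets, any $s$ colours almost satisfy Hall's condition.

\begin{lemma}\label{lemma:Hall}
Let $X$ and $Y$ be balanced, and let $A\subseteq V$ have size $s$. Then $|X|\geq(p-\delta)m$, and $|N_A(B)\cap Y|\geq|B|-2\delta m$ for all $B\subseteq X$.
\end{lemma}
\begin{proof}
By~(\ref{eq:regular}) and~(\ref{eq:balanced}) we have $s|X|=\sum_{v\in V}|N_A(v)\cap X|\geq psm-m\sqrt s$, which gives the first bound. For the second, let $W=N_A(B)\cap Y$. Counting in two ways the pairs in $B\times Y$ with colour in $A$, and applying~(\ref{eq:balanced}) to $Y$ and to $X\supseteq B$, we get
$$ps|B|-m\sqrt s\leq\sum_{x\in B}|N_A(x)\cap Y|=\sum_{y\in W}|N_A(y)\cap B|\leq ps|W|+m\sqrt s.$$
It remains to divide by $ps$.
\end{proof}

The second lemma takes the place of the nibble. By a \emph{matching} between disjoint sets $X$ and $Y$ we mean a set of disjoint pairs $xy$ with $x\in X$ and $y\in Y$. Note that such a pair of colour $a$ gives the edge $\{a,x,y\}$ of $S$.

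\begin{lemma}\label{lemma:matching}
Let $X$ and $Y$ be disjoint balanced sets, and let $f\colon V\to\mathbb{Z}_{\geq0}$ satisfy $\sum_{a\in V}f(a)\leq(p-4\delta)m$. Then some matching between $X$ and $Y$ uses each colour $a$ at most $f(a)$ times, with equality for all but fewer than $s^2$ colours.
\end{lemma}
\begin{proof}
Let $M$ be a largest matching between $X$ and $Y$ that uses each colour $a$ at most $f(a)$ times. Call $a$ \emph{deficient} if it is used fewer than $f(a)$ times. Suppose that there are at least $s^2$ deficient colours, and choose disjoint sets $A_1,\ldots,A_s$, each consisting of $s$ of them.

For $0\leq j\leq s$, a \emph{$j$-path} is a sequence $x_0y_1x_1\ldots y_\ell x_\ell$ of distinct vertices, with $\ell\geq0$, $x_i\in X$ and $y_i\in Y$, such that
\begin{itemize}
\item $x_0$ is not covered by $M$, and $x_iy_i\in M$ for all $i\in[\ell]$;
\item the colours $x_{i-1}\circ y_i$, $i\in[\ell]$, are distinct and lie in $A_1\cup\dots\cup A_j$.
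\end{itemize}
Let $B_j\subseteq X$ be the set of last vertices of $j$-paths. Then $B_0\subseteq\dots\subseteq B_s$, and $B_0$ is the set of uncovered vertices of $X$. By Lemma~\ref{lemma:Hall},
$$|B_0|=|X|-|M|\geq(p-\delta)m-(p-4\delta)m=3\delta m.$$

We claim that, for $j\in[s]$, every $y\in N_{A_j}(B_{j-1})\cap Y$ is matched by $M$ to a vertex of $B_j$. Take a $(j-1)$-path $P=x_0y_1\ldots x_\ell$ with $x_\ell\circ y\in A_j$. If $y=y_i$ for some $i$, then its partner $x_i$ lies in $B_{j-1}\subseteq B_j$. So assume that $y$ is not on $P$. If $y$ were uncovered, we could replace the $\ell$ pairs $x_iy_i$ of $M$ by the $\ell+1$ pairs $x_0y_1,\ldots,x_{\ell-1}y_\ell,x_\ell y$. The new pairs have distinct deficient colours, so this would contradict the choice of $M$. Hence $xy\in M$ for some $x$. This $x$ is not on $P$, as $x_0$ is uncovered and the other $x_i$ are matched within $P$. Thus $Pyx$ is a $j$-path and $x\in B_j$, which proves the claim.

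The partners given by the claim are distinct and lie outside $B_0$. Hence, by Lemma~\ref{lemma:Hall},
$$|B_j|\geq|B_0|+|N_{A_j}(B_{j-1})\cap Y|\geq 3\delta m+|B_{j-1}|-2\delta m=|B_{j-1}|+\delta m.$$
It follows that $|B_s|>s\delta m\geq m$, a contradiction.
\end{proof}

\subsection{Formal Proof}
Let $m=|V(S)|\geq(1+\mu)n$, where $n$ is large in terms of $\mu$. If $T$ has height at most one, then its at most $(m-1)/2$ edges share a vertex, and so $T\subseteq S$. Otherwise $(2d)^2\leq n$. We may therefore assume that $d\leq\sqrt m$.

\medskip
{\bf Constants.} The numbers
$$\gamma=\frac{\mu}{2(1+\mu)},\qquad t=\Bigl\lceil\frac{5}{\gamma^2}\Bigr\rceil,\qquad p=\frac{1-\gamma}{2t},\qquad s=\Bigl\lceil\frac{16}{\gamma^2p^4}\Bigr\rceil$$
depend on $\mu$ only. They satisfy $n\leq(1-2\gamma)m$ and $\delta=1/(p\sqrt s)\leq\gamma p/4$. Our batch size is $k=\lfloor(1-\gamma)pm\rfloor$. For large $m$ we have
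\begin{equation}\label{eq:k}
k\leq(p-4\delta)m,\qquad 2tk\geq(1-\gamma)^2m-2t\geq n,
\end{equation}
and, since $2k\leq m/t\leq\gamma^2m/5$ and $d\leq\sqrt m$,
\begin{equation}\label{eq:budget}
1+2k+2ts^2d<\gamma^2m/4.
\end{equation}

\medskip
{\bf Properties of $T$.} Number the vertices of $T$ as $0,1,\ldots,2q$ in breadth-first order, so that its edges are
\begin{equation}\label{eq:order}
e_i=\{\pi(i),2i-1,2i\},\quad i\in[q],\qquad\text{where }\pi(i)<i.
\end{equation}
Explicitly, the parent of $e_i$ is $\pi(i)=\lfloor(i-1)/d\rfloor$. For $j\geq0$ let \emph{batch} $j$ consist of the edges $e_i$ with $jk<i\leq(j+1)k$. By~(\ref{eq:k}) we have $q<tk$, so all nonempty batches have $j<t$.

\medskip
{\bf Partition Lemma.} This is the only place where randomness is used.

\begin{lemma}\label{lemma:partition}
For large $m$, the set $V$ has a partition into classes $R,X_1,Y_1,\ldots,X_t,Y_t$ such that
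\begin{itemize}
\item[(a)] all $X_j$ and $Y_j$ are balanced;
\item[(b)] every $v\in V$ lies in at least $\gamma^2m/4$ edges whose other two vertices are in $R$.
\end{itemize}
\end{lemma}
\begin{proof}
Assign the vertices to classes independently, choosing $R$ with probability $\gamma$ and each of the other $2t$ classes with probability $p$.

For (a), fix a class $X\neq R$ and a set $A$ of size $s$, and let $Z$ be the sum in~(\ref{eq:balanced}). By~(\ref{eq:regular}), each $|N_A(v)\cap X|$ is binomial with mean $ps$ and variance at most $s/4$. So $\mathbb{E}Z\leq m\sqrt s/2$ by the Cauchy--Schwarz inequality. Again by~(\ref{eq:regular}), each vertex lies in exactly $s$ of the sets $N_A(v)$, so moving it changes $Z$ by at most $s$. Theorem~\ref{thm:McD} gives $\mathbb{P}(Z>m\sqrt s)\leq2e^{-m/(2s)}$.

For (b), fix $v$. The number of edges in question has mean $\gamma^2(m-1)/2\geq\gamma^2m/4+\gamma^2m/5$, and moving one vertex changes it by at most $1$. By Theorem~\ref{thm:McD}, it is below $\gamma^2m/4$ with probability at most $2e^{-2\gamma^4m/25}$.

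Altogether, the probability that (a) or (b) fails is at most
\begin{equation}\label{eq:union}
4tm^se^{-m/(2s)}+2me^{-2\gamma^4m/25},
\end{equation}
which is less than $1$ for large $m$.
\end{proof}

{\bf Embedding of $T$.} Fix a partition as in Lemma~\ref{lemma:partition}, and map the root to any vertex of $R$. To \emph{place} an edge whose parent is mapped to $a$ is to map its other two vertices to unused vertices $x,y$ with $\{a,x,y\}\in E(S)$.

By (b), as long as fewer than $\gamma^2m/4$ vertices of $R$ are used, any edge whose parent is embedded can be placed with $x,y\in R$. Indeed, each used vertex rules out at most one of the pairs $xy$ available at $a$. The two steps below use at most $1+2k+2ts^2d$ vertices of $R$ in total, so by~(\ref{eq:budget}) this option is always open.

\medskip
{\bf Step 1.} Place the edges of batch $0$ in $R$, in increasing order. By~(\ref{eq:order}), the parent of each edge is embedded by the time its turn comes. This uses at most $2k$ vertices of $R$.

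\medskip
{\bf Step 2.} Let $j\geq1$, and suppose that batch $j$ is nonempty and that the earlier batches have been placed within $R\cup\bigcup_{i<j}(X_i\cup Y_i)$. Then the vertices $0,\ldots,2jk$ are embedded. They include the parent of every edge $e_i$ of batch $j$, because
$$\pi(i)<i\leq(j+1)k\leq2jk.$$
Let $f(a)$ be the number of edges of batch $j$ whose parent is mapped to $a$. Then $f(a)\leq d$ for all $a$, and $\sum_af(a)\leq k\leq(p-4\delta)m$. Apply Lemma~\ref{lemma:matching} to $X_j$, $Y_j$ and $f$. Use each pair of colour $a$ in the resulting matching to place a different edge of batch $j$ whose parent is mapped to $a$. Fewer than $s^2d$ edges of the batch remain, and we place them in $R$, using at most $2s^2d$ of its vertices.

After fewer than $t$ applications of Step 2 all edges are placed, and so $T\subseteq S$. \qed

\section{Concluding remarks}
The proof uses only two facts about $T$: it has a numbering as in~(\ref{eq:order}), and each vertex is the parent of at most $d$ edges, where $d$ satisfies~(\ref{eq:budget}). The second fact holds whenever the maximum degree is at most $cn$, for a suitable $c=c(\mu)>0$. The first holds whenever the vertices that are parents come first in some breadth-first order, for instance when all leaves have the same depth. In particular, the same proof covers the $D$-ary and the almost perfect $d$-ary hypertrees discussed in~\cite{ARS}. It does not cover all hypertrees, for which we refer to~\cite{IKLM}.

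The proof also gives a polynomial error term. Take $\gamma=m^{-1/50}$ and $n=\lfloor(1-2\gamma)m\rfloor$. Then $t=O(m^{1/25})$ and $s=O(m^{1/5})$, so $ts^2\sqrt m=O(m^{47/50})=o(\gamma^2m)$. Thus~(\ref{eq:k}) and~(\ref{eq:budget}) still hold, and~(\ref{eq:union}) still tends to $0$. Hence, for large $m$, every Steiner triple system of order $m$ contains every perfect $d$-ary hypertree with at most $m-2m^{49/50}$ vertices.

\end{document}
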